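\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fmax}{f_{\max}}

\begin{document}

\title{Hunting the Bump with One Grid:\\
A Short Proof of the Convex Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatial anomalies are commonly located by maximizing a convex discrepancy
function over a class of regions. Agarwal, Phillips and Venkatasubramanian
reduced this task to linear maximizations. Their main theorem bounds the
number of linear functions needed to approximate a convex function on
$[1/n,1-1/n]^2$ within $\eps$, given that its Hessian there is $O(n^d)$.

We give a half-page, self-contained proof. One integration of the Hessian
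bounds the gradient, and one uniform grid then selects the linear
functions. The resulting bounds are $O(1/\eps)$ for $d<1$,
$O(\frac1\eps\log n)$ for $d=1$, and $O(\frac1\eps n^{d-1})$ for $d>1$.
They imply the original additive bounds and remove their $\log\log n$
factors. The original theorem also makes a claim about relative error. We
show that this claim is false as stated, and that for functions bounded
away from zero it holds exactly when $d<2$.
\end{abstract}

\section{Introduction}

A health agency that monitors a disease wants to know where the number of
cases is out of proportion to the population. A scan
statistic~\cite{Kul97} answers this by scoring each candidate region with
a convex function $f$ of two numbers, the region's share of the cases and
its share of the population. The computational problem of
\emph{statistical discrepancy} is to find a region with the largest score.

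A linear score is a sum of point weights, and it can be maximized over
axis-parallel rectangles in $O(n^2\log n)$ time~\cite{DGM96}. Agarwal,
Phillips and Venkatasubramanian~\cite{APV06} therefore replace $f$ by the
maximum of several linear functions and treat these one at a time. The
cost of their method is governed by one question:
\begin{center}
How many linear functions are needed to approximate $f$ within $\eps$?
\end{center}
The difficulty is that likelihood-based scores are singular at the
boundary of the unit square. The main theorem of~\cite[Section~4]{APV06}
answers the question on $[1/n,1-1/n]^2$ for every smooth convex $f$ whose
Hessian on that square is $O(n^d)$.

\subsection{Our Contributions}

We give a short proof of this theorem, with the slightly better bounds of
Table~\ref{tab}. The whole proof consists of Lemmas~\ref{lem:grid}
and~\ref{lem:grad}. The first is a known pigeonhole argument, which we
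prove in full: if the gradient varies by at most $L$, then $O(1+L/\eps)$
tangent planes suffice, however large the Hessian is. The second says that
we may take $L=O(\int_{1/n}^1s^{-d}\,ds)$. Our observation is that the
cases of the theorem are just the values of this integral.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
Hessian $O(n^d)$ & This paper & Prior work~\cite{APV06}\\ \hline
$d=0$ & $O(\frac1\eps)$ & $O(\frac1\eps)$\\ \hline
$0<d<1$ & $O(\frac1\eps)$ & $O(\frac1\eps\log_{1/d}\log n)$\\ \hline
$d=1$ & $O(\frac1\eps\log n)$ & $O(\frac1\eps\log n)$\\ \hline
$d>1$ & $O(\frac1\eps n^{d-1})$ & $O(\frac1\eps n^{d-1}\log_d\log n)$\\ \hline
\end{tabular}
\caption{Number of linear functions sufficient for additive error $\eps$.}
\label{tab}
\end{table}

The original statement ends with a claim about relative error. We do not
prove that claim as written, because it is false, even for
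$f(x,y)=(x-\frac12)^2$. Section~\ref{sec:rel} gives the counterexample and
proves corrected versions.

Finally, the principal application in~\cite{APV06}, to the Kulldorff scan
statistic, rests on an underestimate of its Hessian. The bound claimed
there is nevertheless correct, and Section~\ref{sec:kull} proves it
directly. We do not revisit the other applications.

\section{Related Work}

The proof in~\cite{APV06} bounds the error of a tangent plane by Taylor's
theorem. It cuts the square into nested annuli and counts the sample points
in each by area. Balancing the counts gives a second-order recurrence for
the annuli, which is solved by induction, and the number of annuli is then
tuned separately for $d<1$, $d=1$ and $d>1$. The area count also needs an
additional argument when an annulus is thinner than the sample spacing. For
$d=1$, the outermost annulus has area $O(1/n)$ and is allotted $O(1/\eps)$
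points, but covering it at the required radius $\sqrt{\eps/n}$ takes
$\Omega(\sqrt{n/\eps})$ points. Our proof uses none of these steps.

Later work on scan statistics has concentrated on the maximization problem.
Agarwal \emph{et al.}~\cite{AMPVZ06} improved the trade-off between error
and running time for a class of scores that includes Kulldorff's. Matheny
and Phillips~\cite{MP18} use only $O(1/\sqrt\eps)$ linear maximizations, on
a square at constant distance from the boundary, by adapting the linear
functions to the data. Their result does not give a single family that
approximates $f$ at every point, which is what the theorem asserts.

Lemma~\ref{lem:grid} is not new. It is the version for functions of the
polytope approximation theorem of Dudley~\cite{Dud74} and Bronshteyn and
Ivanov~\cite{BI75}; see~\cite{HJ19} for an exposition. The closest earlier
work is that of Bal\'azs, Gy\"orgy and Szepesv\'ari~\cite{BGS15}, who
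approximate a Lipschitz convex function by covering the image of the map
$p\mapsto p+t\nabla f(p)$. We follow their argument. The map goes back to
Minty~\cite{Min62}, and it is used for the same purpose
in~\cite{Erc26}. To our knowledge, it has not been noticed that this
argument yields the theorem of~\cite{APV06}.

\section{Preliminaries}
\label{sec:prelim}

Each range $R$ of an $n$-point data set is represented by the point
$(m_R,b_R)\in[0,1]^2$, whose coordinates are the fractions of the total
measurement and of the total baseline that lie in $R$. Linear functions may
have a constant term, and $\|\cdot\|$ is the Euclidean norm.

Let $\ell_1,\dots,\ell_t$ be linear functions and let $U=\max_i\ell_i$.
Following~\cite{APV06}, we call them an \emph{$\eps$-approximate family}
for $f$ on a set $S$ if
\[ U\le f\le U+\eps\quad\text{on }S, \]
and a \emph{relative $\eps$-approximate family} if
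$U\le f\le(1+\eps)U$ on $S$.

Such a family reduces the maximization of $f$ over a finite set
$\mathcal C\subset S$ to $t$ linear maximizations. Let $q_i$ maximize
$\ell_i$ over $\mathcal C$, and let $p^*$ maximize $f$ over $\mathcal C$.
Then
\begin{equation}\label{eq:reduce}
\max_i f(q_i)\ \ge\ \max_i\ell_i(q_i)\ \ge\ U(p^*),
\end{equation}
and $U(p^*)$ is at least $f(p^*)-\eps$ or $f(p^*)/(1+\eps)$, respectively.

\subsection{Boundary Conditions}

Throughout, $f$ is convex and twice continuously differentiable on the open
square $(0,1)^2$. It need not extend to the boundary. For real $r\ge2$ let
$S_r=[1/r,1-1/r]^2$, and let $\lambda(r)$ be the maximum over $S_r$ of the
largest eigenvalue of the Hessian $H(f)$. Since $H(f)$ is positive
semidefinite, $\lambda(r)$ also bounds its operator norm on $S_r$. We write
$F(n,\eps)$ and $F^R(n,\eps)$ for the least sizes of an $\eps$-approximate
and a relative $\eps$-approximate family on $S_n$.

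The function $\lambda$ is nondecreasing. So the hypothesis
$\lambda(n)=O(n^d)$, with $d\ge0$, provides a constant $K>0$ such that, for
every $n$,
\begin{equation}\label{eq:hyp}
\lambda(r)\le Kr^d\qquad\text{for all real }r\in[2,n].
\end{equation}
We put $c=(\frac12,\frac12)$ and $I_d(n)=\int_{1/n}^1s^{-d}\,ds$.
Asymptotic bounds are for large $n$ and $0<\eps\le1$, with constants that
may depend on $f$ and $d$.

\section{A Convex Approximation Theorem}
\label{sec:main}

Let $\ell_p(q)=f(p)+\ip{\nabla f(p)}{q-p}$ be the tangent plane at $p$. By
convexity, $\ell_p\le f$.

\begin{lemma}[after~\cite{BGS15}]\label{lem:grid}
If $L>0$ and $\|\nabla f(p)-\nabla f(c)\|\le L$ for all $p\in S_n$, then
$F(n,\eps)\le2+10L/\eps$.
\end{lemma}

\begin{proof}
The map $\Phi(p)=Lp+\nabla f(p)$ sends $S_n$ into a square of side $3L$.
Cut that square into $k\times k$ equal cells, where
$k=\lceil\sqrt{5L/\eps}\,\rceil$. For each cell that meets $\Phi(S_n)$,
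choose one $p\in S_n$ with $\Phi(p)$ in the cell, and take the plane
$\ell_p$. This gives at most $k^2\le2+10L/\eps$ planes.

Given $q\in S_n$, let $p$ be the point chosen for the cell of $\Phi(q)$.
Then
\[
f(q)-\ell_p(q)
\ \le\ \ip{\nabla f(q)-\nabla f(p)}{q-p}
\ \le\ \frac{\|\Phi(q)-\Phi(p)\|^2}{4L}
\ \le\ \frac{2(3L/k)^2}{4L}
\ \le\ \eps .
\]
The first inequality is $\ell_q(p)\le f(p)$ rearranged. The second is
$4\ip vw\le\|v+w\|^2$, with $v=\nabla f(q)-\nabla f(p)$ and $w=L(q-p)$.
\end{proof}

\begin{lemma}\label{lem:grad}
If \eqref{eq:hyp} holds, then
$\|\nabla f(p)-\nabla f(c)\|\le\sqrt2\,K I_d(n)$ for all $p\in S_n$.
\end{lemma}

\begin{proof}
Write $p=\gamma(\delta)$, where $\gamma(s)=c+(\frac12-s)u$,
$\|u\|_\infty=1$ and $\frac1n\le\delta\le\frac12$. For
$s\in[\delta,\frac12]$ the point $\gamma(s)$ lies in $S_{1/s}$, so
$\|\frac{d}{ds}\nabla f(\gamma(s))\|=\|H(f)(\gamma(s))\,u\|\le\sqrt2\,Ks^{-d}$.
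Integrate from $\delta$ to $\frac12$.
\end{proof}

\begin{theorem}\label{thm:main}
If \eqref{eq:hyp} holds, then $F(n,\eps)\le2+15K I_d(n)/\eps$ for every
$\eps>0$. In particular, if $\lambda(n)=O(n^d)$, then
\[
F(n,\eps)=
\begin{cases}
O(1/\eps) & 0\le d<1,\\
O(\frac1\eps\log n) & d=1,\\
O(\frac1\eps n^{d-1}) & d>1.
\end{cases}
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:grid} with the value of $L$ from
Lemma~\ref{lem:grad}. In the three cases, $I_d(n)$ is at most $1/(1-d)$,
$\ln n$ and $n^{d-1}/(d-1)$.
\end{proof}

\paragraph{An explicit algorithm.}
Lemma~\ref{lem:grid} does not say how to locate the chosen points, but an
algorithm for the maximum does not need them. As in~\cite{AMPVZ06,MP18},
only the direction of a linear function matters. Let
$G=\|\nabla f(c)\|+\sqrt2KI_d(n)$, and maximize $\ip u\cdot$ over
$\mathcal C\subset S_n$ for each of $t=\lceil5G/\eps\rceil$ equally spaced
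unit vectors $u$. The gradient $g=\nabla f(p^*)$ has norm at most $G$, so
some $u$ satisfies $\|g-\|g\|u\|\le\pi G/t$. Its maximizer $q$ has
$\ip u{q-p^*}\ge0$, and hence
\[
f(q)-f(p^*)\ \ge\ \ip g{q-p^*}\ \ge\ \ip{g-\|g\|u}{q-p^*}
\ \ge\ -\sqrt2\,\pi G/t\ \ge\ -\eps .
\]
The number of linear maximizations again obeys the bounds of
Theorem~\ref{thm:main}.

\section{Relative Error}
\label{sec:rel}

Let $\fmax(n)=\max_{S_n}f$ and $\lambda'(n)=\lambda(n)/\fmax(n)$. The last
part of the theorem in~\cite{APV06} claims that if $\lambda'(n)=O(n^d)$,
then $F^R(n,\eps)$ obeys the bounds in the right column of
Table~\ref{tab}.

\begin{proposition}\label{prop:false}
For $f(x,y)=(x-\frac12)^2$ we have $\lambda'(n)=O(1)$. Yet for $n\ge4$ and
any $\eps>0$, there is no finite relative $\eps$-approximate family on
$S_n$.
\end{proposition}

\begin{proof}
Here $\lambda(n)=2$ and $\fmax(n)\ge\frac1{16}$. Any linear $\ell\le f$ has
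$\ell(c)\le0$. If $\ell(c)<0$, then $\ell$ is negative near $c$. If
$\ell(c)=0$, then $f-\ell$ has a local minimum at $c$, so
$\nabla\ell=\nabla f(c)=0$ and $\ell\equiv0$. Thus the maximum $U$ of any
finite family is at most $0$ near $c$. But $f$ is positive at points
arbitrarily close to $c$, and there $f\le(1+\eps)U$ fails.
\end{proof}

Dividing by $\fmax(n)$ controls the error relative to the largest value of
$f$, rather than to its value at each point. This is part (a) below. Part
(b) recovers the original claim under further hypotheses.

\begin{theorem}\label{thm:rel}
Let $f\ge0$ and $\lambda'(n)=O(n^d)$.
\begin{enumerate}
\item[(a)] $F(n,\eps\fmax(n))=O(I_d(n)/\eps)$.
\item[(b)] If $\mu=\inf f>0$ and $d<2$, then $F^R(n,\eps)=O(I_d(n)/\eps)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\lambda$ and $\fmax$ are nondecreasing, there is a constant $K$ such
that $\lambda(r)\le K\fmax(n)\,r^d$ for all large $n$ and all $r\in[2,n]$.
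Part (a) is Theorem~\ref{thm:main} with $K$ and $\eps$ both multiplied by
$\fmax(n)$.

For (b), we first show that $f$ is bounded. As $d<2$, we can fix
$\sigma\in(0,\frac12]$ with $2K\int_0^\sigma s^{1-d}\,ds\le\frac12$. Let
$A$ be the maximum of $f+\|\nabla f\|$ on $S_{1/\sigma}$. A point
$p\in S_n\setminus S_{1/\sigma}$ is $\gamma(\delta)$, as in
Lemma~\ref{lem:grad}, with $\frac1n\le\delta<\sigma$. The function
$h=f\circ\gamma$ satisfies $h''(s)\le2K\fmax(n)s^{-d}$ on
$[\delta,\sigma]$, so
\[
f(p)=h(\sigma)+(\delta-\sigma)h'(\sigma)+\int_\delta^\sigma(s-\delta)h''(s)\,ds
\ \le\ A+\tfrac12\fmax(n).
\]
Hence $\fmax(n)\le2A$, and so $\lambda(n)=O(n^d)$. Now
Theorem~\ref{thm:main}, with error $\eps\mu/2$, gives a family of size
$O(I_d(n)/\eps)$ with $f\ge U\ge(1-\eps/2)f\ge f/(1+\eps)$.
\end{proof}

The last step also shows that the original claim becomes true for every $d$
if $\inf f>0$ and $\fmax(n)$ is replaced by $\inf f$. With $\fmax(n)$,
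neither hypothesis of (b) can be dropped. Proposition~\ref{prop:false}
shows this for $\inf f>0$, and Appendix~\ref{app} shows it for $d<2$.

\section{The Kulldorff Scan Statistic}
\label{sec:kull}

Kulldorff's score is
\[ f_K(x,y)=x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y}. \]
In~\cite{APV06} the general theorem is applied to $f_K$ with $d=1$.
However, $\partial^2f_K/\partial y^2=x/y^2+(1-x)/(1-y)^2$ exceeds $n(n-1)$
at $(1-\frac1n,\frac1n)$, so the theorem applies only with $d\ge2$. We
recover the claimed bound by rounding the parameters in the standard dual
representation of the Kullback--Leibler divergence.

\begin{theorem}\label{thm:kull}
There is an explicit $\eps$-approximate family for $f_K$ on $S_n$ of size
$O(\frac1\eps\log n)$.
\end{theorem}

\begin{proof}
For $\alpha,\beta>0$ let
$\ell_{\alpha,\beta}(x,y)=x\ln\alpha+(1-x)\ln\beta+1-\alpha y-\beta(1-y)$.
Put $\rho=x/y$, $\tau=(1-x)/(1-y)$ and $\psi(v,w)=v\ln(v/w)-v+w$. Expanding
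both sides shows that
\[
f_K(x,y)-\ell_{\alpha,\beta}(x,y)=y\,\psi(\rho,\alpha)+(1-y)\,\psi(\tau,\beta).
\]
From $1-1/z\le\ln z\le z-1$ we get $0\le\psi(v,w)\le(w-v)^2/w$. In
particular $\ell_{\alpha,\beta}\le f_K$.

Let $\eta=\sqrt{\eps/5}$ and suppose $x\ge y$, so that $1\le\rho\le n$ and
$0<\tau\le1$. Round $\rho$ up to a power $\alpha$ of $1+\eta$, and round
$\sqrt\tau$ up to a multiple $\sqrt\beta$ of $\eta$. Then
\[
y\,\psi(\rho,\alpha)\le y\rho\eta^2\le\eta^2,
\qquad
\psi(\tau,\beta)\le\frac{(\sqrt\beta-\sqrt\tau)^2(\sqrt\beta+\sqrt\tau)^2}{\beta}\le4\eta^2 .
\]
So the error is at most $\eps$. There are $O(\frac1\eta\log n)$ possible
values of $\alpha$ and $O(\frac1\eta)$ of $\beta$. The case $x\le y$
follows from the symmetry $f_K(x,y)=f_K(1-x,1-y)$.
\end{proof}

By \eqref{eq:reduce}, any routine that maximizes a linear function over the
admissible ranges in time $T(n)$ maximizes $f_K$ within $\eps$ in time
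$O(\frac1\eps T(n)\log n)$. The rectangle routine of~\cite{DGM96,APV06},
which we do not reprove, has $T(n)=O(n^2\log n)$. This gives the running
time $O(\frac1\eps n^2\log^2n)$ announced in~\cite{APV06}.

\appendix

\section{A Counterexample Bounded Away from Zero}
\label{app}

For $d\ge2$ the relative claim would give
$F^R(n,1)=O(n^{d-1}\log\log n)$. This can fail even when $f\ge1$.

\begin{proposition}
For every $d\ge2$ there is an infinitely differentiable convex $f\ge1$ on
$(0,1)^2$ with $\lambda'(n)=O(n^2)$ and $F^R(n,1)=\Omega(n^d)$.
\end{proposition}

\begin{proof}
Let $\theta=1/(2d)$ and $a=18d$. For $k\ge1$ put
\[
t_k=k^{-\theta},\qquad
\delta_k=\frac{\theta^2}{4(k+1)^4},\qquad
g_k(x,y)=2t_kx-t_k^2-y=x^2-y-(x-t_k)^2 .
\]
Let $\varphi$ be an infinitely differentiable convex function that vanishes
on $(-\infty,0]$, has bounded second derivative, and satisfies
$\varphi(1)=2^{a+1}$. Define
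\[ f(x,y)=(1-x)^{-a}+\sum_{k\ge1}\varphi\bigl(g_k(x,y)/\delta_k\bigr). \]

On $S_n$ we have $g_k\le2t_k-1/n$, so only terms with $k\le(2n)^{2d}$ are
nonzero there. Thus $f$ is smooth, convex and at least $1$. The $k$th term
has Hessian $O(k^8)$, so the sum has Hessian $O(n^{18d})=O(n^a)$ on $S_n$.
Therefore $\lambda(n)=O(n^{a+2})$. Since $\fmax(n)\ge n^a$, we get
$\lambda'(n)=O(n^2)$.

For $4^d\le k\le(n/2)^d$ let $q_k=(t_k,t_k^2-\delta_k)$. These points lie
in $S_n$, because $\sqrt{2/n}\le t_k\le\frac12$ and $\delta_k\le t_k^2/2$.
As $g_k(q_k)=\delta_k$, we have $f(q_k)>2^{a+1}$.

For $j\ne k$ we have $|t_j-t_k|\ge t_k-t_{k+1}\ge\theta/(k+1)^2$, so
$\delta_k\le(t_j-t_k)^2/4$, and likewise for $\delta_j$. The midpoint
$(x,y)$ of $q_j$ and $q_k$ therefore satisfies $x\le\frac12$ and
\[ y-x^2=\tfrac14(t_j-t_k)^2-\tfrac12(\delta_j+\delta_k)\ge0 . \]
Every $g_i$ is at most $0$ at this midpoint, so $f\le2^a$ there.

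A relative $1$-approximate family must contain, for each $k$, a member with
$\ell(q_k)\ge f(q_k)/2>2^a$. No member can serve two of the points, since
it would then exceed $f$ at their midpoint. So the family has
$\Omega(n^d)$ members.
\end{proof}

\end{document}
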